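\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Assump}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Time-periodic waves on the Einstein cylinder: a short proof for all modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzikaleas and Smulevici constructed small time-periodic solutions, bifurcating from single linear modes, for three equations on $\R\times\Sp^3$: the conformal cubic wave equation in spherical symmetry, the same equation for Hopf plane waves, and the spherically symmetric Yang--Mills equation. Their proof requires closed formulas for the mode couplings and a case by case verification of a non-degeneracy condition.

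We give a short, self-contained proof that needs neither. We work with functions having the minimal period of the chosen mode, which makes the linearized resonant system diagonal and reduces non-degeneracy to one inequality. For the Yang--Mills equation, the contribution of the quadratic term is read off from the explicit solutions of the Liouville equation. The proof applies to every mode and to every pair of Hopf momenta, so it also removes the restrictions in the original theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Anti-de-Sitter spacetime and time-periodic solutions}
With reflective boundary conditions, waves in the Anti-de-Sitter spacetime (AdS) do not disperse, and AdS is expected to be non-linearly unstable. Bizo\'n and Rostworowski \cite{BR} found numerical evidence for this, and Moschidis \cite{Mo} proved it for the spherically symmetric Einstein--massless Vlasov system. On the other hand, the formal and numerical constructions of Maliborski and Rostworowski \cite{MR} indicate that some small perturbations are periodic in time. Chatzikaleas and Smulevici \cite{CS} proved that such solutions exist in three model problems. The purpose of this paper is to give a simpler proof of their theorem.

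\subsection{The conformal wave and Yang--Mills models}
The models come from two equations on the Einstein cylinder $\R\times\Sp^3$, half of which is conformal to AdS. The first is the conformal cubic wave equation
\[
-\partial_t^2\phi+\Delta_{\Sp^3}\phi-\phi=|\phi|^2\phi .
\]
One considers either real spherically symmetric solutions $\phi=u(t,x)$ (model CW), or solutions $\phi=u(t,x)e^{i(\mu_1\xi_1+\mu_2\xi_2)}$ in Hopf coordinates $(\sin x\,e^{i\xi_1},\cos x\,e^{i\xi_2})\in\Sp^3$, with $u$ real (model CH). The second is the equivariant $SU(2)$ Yang--Mills equation
\[
-\partial_t^2\phi+\partial_x^2\phi=\frac{\phi^3-\phi}{\sin^2x},
\]
in which one sets $\phi=1+\sin^2(x)\,u$ (model YM). In each case $u$ solves
\begin{equation}\label{PDE}
(\partial_t^2+\bL)u=f(u),
\end{equation}
where
\begin{align*}
&\text{CW:} & \bL u&=-\frac{(\sin^2x\,u')'}{\sin^2x}+u, & f(u)&=-u^3, & x&\in(0,\pi),\\
&\text{CH:} & \bL u&=-\frac{(\sin2x\,u')'}{\sin2x}+(U+1)u, & f(u)&=-u^3, & x&\in(0,\tfrac\pi2),\\
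&\text{YM:} & \bL u&=-\frac{(\sin^4x\,u')'}{\sin^4x}+4u, & f(u)&=-3u^2-\sin^2(x)\,u^3, & x&\in(0,\pi),
\end{align*}
and $U=\mu_1^2/\sin^2x+\mu_2^2/\cos^2x$. Since only $\mu_1^2$ and $\mu_2^2$ appear, we take $\mu_1,\mu_2\ge0$.

\subsection{Main results and strategy of the proof}\label{SecMain}
Each operator $\bL$ has an orthonormal eigenbasis, $\bL e_j=\omega_j^2e_j$ for $j\geq0$, whose frequencies $\omega_j$ are increasing positive integers (Section \ref{SecLinear}). We let $H^s$ be the space of real $u=\sum u_je_j$ with $\|u\|_{H^s}^2=\sum\omega_j^{2s}u_j^2<\infty$. Following Bambusi and Paleari \cite{BP}, for $0<\alpha<1/3$ we set
\[
\cW_\alpha=\Big\{\Omega\in\R:\ |\Omega l-\omega_j|\ge\frac\alpha l\ \text{ for all integers } l\ge1,\ j\ge0 \text{ with }\omega_j\ne l\Big\}.
\]

\begin{Assump}\label{Ass}
The integers $\gamma\ge0$ and, for CH, $\mu_1,\mu_2\ge0$ are arbitrary. The real number $s$ satisfies $s>3/2$ for CW and CH, and $s>5/2$ for YM.
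\end{Assump}

\begin{theorem}[Main result 1: Time-periodic solutions bifurcating from any 1-mode]\label{Thm1}
Let Assumptions \ref{Ass} hold and let $0<\alpha<1/3$. Put $\Omega_\epsilon=\sqrt{1+2\epsilon^2}$ for CW and CH, and $\Omega_\epsilon=\sqrt{1-2\epsilon^2}$ for YM. There are $\epsilon_0>0$ and $\kappa_\gamma>0$ such that the set
\[
\mathcal E_\alpha=\{\epsilon\in(0,\epsilon_0):\ \Omega_\epsilon\in\cW_\alpha\}
\]
is uncountable and accumulates at zero, and for each $\epsilon\in\mathcal E_\alpha$ equation \eqref{PDE} has a solution $u_\epsilon$ with zero initial velocity and the following properties:
\begin{enumerate}
\item $u_\epsilon$ has period $T_\epsilon=2\pi/\Omega_\epsilon$, and its minimal period is $T_\epsilon/\omega_\gamma$;
\item $u_\epsilon\in H^1([0,T_\epsilon];H^s)$;
\item $\displaystyle\sup_{t\in\R}\big\|u_\epsilon(t)-\epsilon\kappa_\gamma\cos(\omega_\gamma\Omega_\epsilon t)\,e_\gamma\big\|_{H^s}\lesssim\epsilon^2$.
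\end{enumerate}
\end{theorem}

This contains Main result 1 of \cite{CS}. There $s$ is an integer, $\gamma\le5$ for CH and YM, and $\mu_1=\mu_2$ is either at most $5$ or sufficiently large.

We deduce Theorem \ref{Thm1} from an abstract statement. Let $A$ be a self-adjoint operator with an orthonormal eigenbasis, $Ae_j=\omega_j^2e_j$, where the $\omega_j$ are positive integers tending to infinity. Define $H^s$ and $\cW_\alpha$ as above. Let $f=f_2+f_3$, where $f_2(u)=B(u,u)$ for a bounded symmetric bilinear map $B$ on $H^s$, and $f_3$ comes in the same way from a bounded trilinear map.

Fix an integer $N\ge1$. For $k\ge1$, let $X^k$ be the space of even $2\pi/N$-periodic functions of class $H^k$ with values in $H^s$:
\[
q(t)=\sum_{l\in\{0,N,2N,\dots\}}\ \sum_{j\ge0}q_{lj}\cos(lt)\,e_j,\qquad
\|q\|_k^2=\sum_{l,j}(1+l^2)^k\omega_j^{2s}q_{lj}^2<\infty .
\]
Let $Q$ be the projection that keeps the terms with $l=\omega_j$. Then $K^k=QX^k$ is the kernel of $\partial_t^2+A$ in $X^k$, and it has the orthogonal basis
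\[
E_j=\cos(\omega_jt)\,e_j,\qquad N\mid\omega_j .
\]
For $\Omega\in\cW_\alpha$, let $\cL_\Omega=\Omega^2\partial_t^2+A$. Let $G_\Omega$ multiply $q_{lj}$ by $(\omega_j^2-\Omega^2l^2)^{-1}$ if $l\ne\omega_j$, and by $0$ if $l=\omega_j$, so that $\cL_\Omega G_\Omega=G_\Omega\cL_\Omega=1-Q$. Note that $1\in\cW_\alpha$. The \emph{resonant system} is the equation $\cM_\pm(v)=0$, where
\begin{equation}\label{DefM}
\cM_\pm(v)=\pm2Av+\cN(v),\qquad
\cN(v)=Q\big[f_3(v)+2B\big(v,G_1f_2(v)\big)\big].
\end{equation}

\begin{theorem}[Main result 2: The Bambusi--Paleari theorem with a prescribed period]\label{Thm2}
Suppose that $Qf_2(v)=0$ for all $v\in K^3$. Fix a sign, and let $v_0\in K^3$ be a zero of $\cM_\pm$ such that $d\cM_\pm(v_0)$ is injective on $K^3$. Let $0<\alpha<1/3$ and $\Omega_\epsilon=\sqrt{1\pm2\epsilon^2}$. Then there is $\epsilon_0>0$ such that $\mathcal E_\alpha=\{\epsilon\in(0,\epsilon_0):\Omega_\epsilon\in\cW_\alpha\}$ is uncountable and accumulates at zero, and for each $\epsilon\in\mathcal E_\alpha$ there is $q_\epsilon\in X^1$ with
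\[
\|q_\epsilon-\epsilon v_0\|_1\lesssim\epsilon^2
\]
such that $u(t)=q_\epsilon(\Omega_\epsilon t)$ solves $\partial_t^2u+Au=f(u)$.
\end{theorem}

For $N=1$ this is Main result 2 of \cite{CS}. Indeed, $v\mapsto v(0)$ identifies $K^3$ with their space $l^2_{s+3}$, the condition $Qf_2(v)=0$ with their non-resonance condition, and $\frac12\cM_\pm$ with their modified operator.

To apply Theorem \ref{Thm2}, we must show that a multiple of $E_\gamma$ is a non-degenerate zero of $\cM_\pm$. This is the main difficulty in \cite{CS}, and three observations shorten it.

\begin{itemize}
\item \emph{We take $N=\omega_\gamma$.} For $N=1$, the differential couples the modes $j$ and $2\gamma-j$, and $\gamma$ determinants have to be shown not to vanish. For $N=\omega_\gamma$, the mode $E_\gamma$ is the lowest one in $K^3$ and the differential is diagonal.
\item \emph{The YM equation agrees with the Liouville equation up to second order.} The latter has explicit $2\pi$-periodic solutions tangent to every finite sum of modes, so its resonant term vanishes. This determines the second term of $\cN$ without evaluating any sum. All three resonant systems then take the form $2\bL v=c\,Q(\rho v^3)$, with a constant $c>0$ and a weight $\rho\ge0$.
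\item \emph{One inequality suffices.} With $C_{\gamma m}=\langle\rho\,e_\gamma^2,e_m^2\rangle$, non-degeneracy follows from $C_{\gamma m}/\omega_m<C_{\gamma\gamma}/\omega_\gamma$ for $m>\gamma$. We prove this without evaluating either side.
\end{itemize}

\subsection{Remarks}\ \\
(Results used) The proof uses no result of \cite{BP} or \cite{CS}, and no computer calculation. Besides the contraction principle and the Fredholm alternative, it relies on the differential equation and orthogonality of the Jacobi polynomials, the algebra property of Sobolev spaces, and two textbook facts on continued fractions.

\medskip\noindent
(Non-degeneracy) We prove non-degeneracy among $2\pi/\omega_\gamma$-periodic functions, which is all that Theorem \ref{Thm1} requires. We make no claim about non-degeneracy among all $2\pi$-periodic functions.

\medskip\noindent
(Frequencies) As in \cite{BP,CS}, the admissible frequencies form a set of measure zero.

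\subsection{Previous works}
The set $\cW_\alpha$ and the continuation of non-degenerate zeros of the resonant system are due to Bambusi and Paleari \cite{BP}. The correction produced by a non-resonant quadratic term appears in the work of Berti and Bolle \cite{BB1,BB3} and in \cite{CS}. Theorem \ref{Thm2} is a variant of these results, and we only streamline its proof by solving the kernel and range equations together. Spaces of $2\pi/N$-periodic functions are a standard device for obtaining multiplicity, see \cite{BB1,BB2}. Here they serve to diagonalize the differential.

The resonant system of CW was derived in \cite{Betal}. After \cite{CS}, Berti, Langella and Silimbani \cite{BLS} obtained periodic Hopf plane waves for all momenta by variational methods and Strichartz-type estimates. Their solutions are not shown to bifurcate from a prescribed mode, and they point out that non-degeneracy of the 1-modes was not known for general momenta. For CW, Silimbani \cite{Si} used a Nash--Moser scheme to reach a set of frequencies of asymptotically full measure, and Ficek and Maliborski \cite{FM} gave a computer-assisted construction of large solutions. Massive fields in AdS are treated in \cite{CS2}, and formal and numerical periodic solutions of YM in \cite{Ma}. To our knowledge, Theorem \ref{Thm1} is new for CH and YM outside the ranges covered in \cite{CS}.

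Several ingredients below have earlier sources. The degree argument of Lemma \ref{LemVanish} is taken from \cite{CS}. So is the idea of expanding $e_m^2$ in eigenfunctions with doubled momenta and using monotonicity in $m$, carried out there for $\mu_1=\mu_2$ with a formula of S\'anchez-Ruiz \cite{SR}. We replace that formula by a recurrence, which we derive by the classical factorization method \cite{IH}. The explicit solutions in Section \ref{SecResonant} go back to Liouville \cite{Li}. A counterpart of the cancellation we extract from them is known for the tree-level boundary correlators of Liouville theory on AdS$_2$ \cite{Ou,BT}. We are not aware of an earlier application to the YM model.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{SecBP} proves Theorem \ref{Thm2}.
\item Section \ref{SecLinear} recalls the eigenfunctions and checks that the models fit the abstract setting.
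\item Section \ref{SecResonant} identifies the three resonant systems.
\item Section \ref{SecFourier} proves the two facts we need about the Fourier coefficients.
\item Section \ref{SecNondeg} establishes non-degeneracy and proves Theorem \ref{Thm1}.
\end{itemize}

\subsection{Notation}
Primes on functions of $x$ denote $\partial_x$, and implicit constants never depend on $\epsilon$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(d\sigma)$. The data of the models are collected below, and the last row gives the sign used in \eqref{DefM}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Model & CW & CH & YM\\ \hline
Measure $d\sigma$ & $\frac2\pi\sin^2x\,dx$ & $\sin2x\,dx$ & $\frac2\pi\sin^4x\,dx$\\ \hline
Frequencies $\omega_j$ & $j+1$ & $2j+1+\mu_1+\mu_2$ & $j+2$\\ \hline
Variable $z$ & $\cos x$ & $\cos2x$ & $\cos x$\\ \hline
Prefactor $g$ & $1$ & $\sin^{\mu_1}x\,\cos^{\mu_2}x$ & $1$\\ \hline
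Weight $\rho$ & $1$ & $1$ & $\sin^2x$\\ \hline
Constant $c$ & $1$ & $1$ & $2$\\ \hline
Sign & $+$ & $+$ & $-$\\ \hline
\end{tabular}
\end{center}

\section{The method of Bambusi--Paleari with a prescribed period}\label{SecBP}

\subsection{Preliminaries}
By the Leibniz rule and the embedding $H^1_t\subset L^\infty_t$, bounded multilinear maps on $H^s$ act boundedly on $X^k$ for every $k\ge1$. From the definition of the norms, $A:K^3\to K^1$ is an isomorphism and the inclusion $K^3\subset K^1$ is compact.

Let $\Omega\in\cW_\alpha$ with $\Omega\ge1/2$. If $l\ge1$ and $l\ne\omega_j$, then $|\omega_j^2-\Omega^2l^2|\ge(\alpha/l)\,\Omega l\ge\alpha/2$, and this bound is clear for $l=0$. Moreover,
\[
\frac1{\omega_j^2-\Omega^2l^2}-\frac1{\omega_j^2-l^2}=\frac{(\Omega^2-1)\,l^2}{(\omega_j^2-\Omega^2l^2)(\omega_j^2-l^2)},
\qquad|\omega_j^2-l^2|\ge1 .
\]
Therefore
\begin{equation}\label{Gbounds}
\|G_\Omega q\|_1\le\frac2\alpha\|q\|_1,\qquad
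\|(G_\Omega-G_1)q\|_1\le\frac2\alpha|\Omega^2-1|\,\|q\|_3 .
\end{equation}

\subsection{The set of frequencies}
The following fact is stated in \cite[Remark 2.4]{BP}. We include a proof.

\begin{lemma}[Accumulation at one]\label{LemW}
For $0<\alpha<1/3$ and every integer $n\ge1$, the set $\cW_\alpha$ has uncountably many points in each of the intervals $(1-\frac1n,1)$ and $(1,1+\frac1n)$.
\end{lemma}

\begin{proof}
Consider the continued fractions $\theta=[0;a_1,a_2,\dots]$ in which $a_1=n$ and $(a_2,a_3,\dots)$ is a concatenation of blocks $(1,\dots,1,2,2)$, each with at least $r$ ones. For every $r$ there are uncountably many such $\theta$, all in $(0,1/n)$. To see that $1\pm\theta\in\cW_\alpha$, it suffices to show that $l|l\theta-p|\ge\alpha$ for all coprime integers $l\ge1$ and $p\ne0$.

By Legendre's theorem, either $l|l\theta-p|\ge1/2$, or $p/l$ is the $i$-th convergent of $\theta$, with $i\ge1$ because $p\neq0$. In the second case the standard error formula (see \cite{Kh} for both facts) gives
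\[
\frac1{l|l\theta-p|}=a_{i+1}+[0;a_{i+2},a_{i+3},\dots]+[0;a_i,\dots,a_1].
\]
If $a_{i+1}=1$, this is at most $3$. If $a_{i+1}=2$, one of the two fractions starts with $r$ ones, and the other with a $2$ followed by $r$ ones. As $r\to\infty$, the right side then tends, uniformly in $i$ and $\theta$, to
\[
2+[0;1,1,1,\dots]+[0;2,1,1,\dots]=2+\tfrac{\sqrt5-1}2+\tfrac{3-\sqrt5}2=3 .
\]
Since $3<1/\alpha$, it suffices to take $r$ large.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
The claims on $\mathcal E_\alpha$ follow from Lemma \ref{LemW}. Let $\epsilon\le1/2$ be such that $\Omega=\Omega_\epsilon\in\cW_\alpha$. We solve $\cL_\Omega q=f(q)$ with
\[
q=\epsilon v+\epsilon^2w,\qquad y=(v,w)\in K^3\times X^1 .
\]
We have $\cL_\Omega v=\mp2\epsilon^2Av$ and $f(q)=\epsilon^2f_2(v)+\epsilon^3R_\epsilon$, where
\[
R_\epsilon=2B(v,w)+\epsilon f_2(w)+f_3(v+\epsilon w).
\]
Define $\cF_\epsilon:K^3\times X^1\to K^1\times X^1$ by
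\[
\cF_\epsilon(v,w)=\Big(\pm2Av+QR_\epsilon,\ \ w-G_\Omega\big[f_2(v)+\epsilon R_\epsilon\big]\Big).
\]
If $\cF_\epsilon(v,w)=0$, then, since $Qf_2(v)=0$,
\[
\cL_\Omega q=\epsilon^3QR_\epsilon+\epsilon^2(1-Q)\big[f_2(v)+\epsilon R_\epsilon\big]=f(q).
\]
So it suffices to find a zero of $\cF_\epsilon$. This map is a polynomial of degree at most three. By \eqref{Gbounds} and the boundedness of $f_2$ on $X^3$, it differs by $O(\epsilon)$, in $C^1$ on bounded sets, from
\[
\cF_0(v,w)=\Big(\pm2Av+Q\big[2B(v,w)+f_3(v)\big],\ \ w-G_1f_2(v)\Big).
\]

The point $y_0=(v_0,G_1f_2(v_0))$ is a zero of $\cF_0$, and for $(\dot v,\dot w)\in K^3\times X^1$,
\[
d\cF_0(y_0)\big(\dot v,\ \dot w+2G_1B(v_0,\dot v)\big)=\big(d\cM_\pm(v_0)\dot v+2QB(v_0,\dot w),\ \dot w\big).
\]
Since $\cN$ is a bounded cubic map on $K^1$, the operator $d\cN(v_0):K^3\to K^1$ is compact. Hence $d\cM_\pm(v_0)=\pm2A+d\cN(v_0)$ is Fredholm of index zero from $K^3$ to $K^1$. It is injective, so it is invertible, and by the last display so is $d\cF_0(y_0)$.

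Let $\Psi(y)=y-d\cF_0(y_0)^{-1}\cF_\epsilon(y)$. There is a constant $C$, independent of $\epsilon$, such that
\[
\|\Psi(y_0)-y_0\|\le C\epsilon,\qquad\|d\Psi(y)\|\le C\big(\|y-y_0\|+\epsilon\big)\quad\text{for }\|y-y_0\|\le1,
\]
the norms being those of $K^3\times X^1$. For small $\epsilon$, $\Psi$ is thus a $\frac12$-contraction of the closed ball of radius $2C\epsilon$ around $y_0$ into itself. Its fixed point is a zero of $\cF_\epsilon$, and the corresponding $q=q_\epsilon$ satisfies $\|q_\epsilon-\epsilon v_0\|_1\lesssim\epsilon^2$.

Finally, $\Omega^2\partial_t^2q=f(q)-Aq$ is continuous with values in $H^{s-2}$. So $u(t)=q(\Omega t)$ belongs to $C(\R;H^s)\cap C^2(\R;H^{s-2})$ and solves the equation. As $u$ is even, $\partial_tu(0)=0$. \qed

\section{The linear eigenvalue problems}\label{SecLinear}

\subsection{Eigenfunctions}
The substitution $u=g\,p(z)$ turns $\bL u=\omega^2u$ into the Jacobi equation, with parameters $(\frac12,\frac12)$ for CW, $(\mu_1,\mu_2)$ for CH and $(\frac32,\frac32)$ for YM. By \cite[Chapter IV]{Sz}, $L^2(d\sigma)$ therefore has an orthonormal basis
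\[
e_j=g\,p_j(z),\qquad\deg p_j=j,\qquad\bL e_j=\omega_j^2e_j,
\]
with the frequencies listed in the table. In particular,
\begin{equation}\label{Pm}
\cP_m:=\{g\,p(z):\deg p\le m\}=\operatorname{span}\{e_0,\dots,e_m\}.
\end{equation}
For CW and YM, the $p_j$ are the Chebyshev polynomials of the second kind and multiples of their derivatives, respectively. With $M=\omega_m$,
\begin{equation}\label{Explicit}
\text{CW:}\quad e_m=\frac{\sin Mx}{\sin x},\qquad\qquad
\text{YM:}\quad e_m=\frac{\cos x\sin Mx-M\sin x\cos Mx}{\sqrt{M^2-1}\,\sin^3x}.
\end{equation}

\subsection{Bounds for the non-linearities}

\begin{lemma}[Multilinear bounds]\label{LemAlgebra}
Under Assumptions \ref{Ass}, the map $(u_1,u_2,u_3)\mapsto\rho\,u_1u_2u_3$ is bounded on $H^s$. For YM, so is $(u_1,u_2)\mapsto u_1u_2$.
\end{lemma}

\begin{proof}
Recall that $H^s(\Sp^d)$ is an algebra for $s>d/2$. For CW and YM, $\bL$ is the restriction of $1-\Delta_{\Sp^3}$, respectively $4-\Delta_{\Sp^5}$, to functions of the polar angle $x$. Thus $H^s$ is the subalgebra of real functions of $x$ in $H^s(\Sp^3)$, respectively $H^s(\Sp^5)$, with an equivalent norm, and it contains $\rho$.

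For CH, the map $u\mapsto\chi=u\,e^{i(\mu_1\xi_1+\mu_2\xi_2)}$ is a multiple of an isometry into $L^2(\Sp^3)$, and it sends $e_j$ to a spherical harmonic on which $1-\Delta_{\Sp^3}$ equals $\omega_j^2$. Hence $\|u\|_{H^s}\simeq\|\chi\|_{H^s(\Sp^3)}$. The product $u_1u_2u_3$ is sent to $\chi_1\overline{\chi_2}\chi_3$, and the claim follows.
\end{proof}

The three models thus fit the setting of Theorem \ref{Thm2}, with $A=\bL$ and $f_3(u)=-\rho u^3$. We have $B=0$ for CW and CH, and $B(u_1,u_2)=-3u_1u_2$ for YM.

\section{The resonant systems}\label{SecResonant}

\begin{prop}[Common form of the resonant systems]\label{PropRes}
In each model, for every $N\geq1$ and $v\in K^3$, we have $Qf_2(v)=0$ and, with the sign and constant of the table,
\[
\pm\cM_\pm(v)=2\bL v-c\,Q(\rho v^3).
\]
\end{prop}

For CW and CH this is the definition \eqref{DefM}. For YM it follows from the next lemma, which gives $\cN(v)=(-1+3)\,Q(\rho v^3)$.

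\begin{lemma}[The quadratic term in the YM model]\label{LemLiouville}
For YM and every $v\in K^3$,
\[
Q(v^2)=0,\qquad Q\big[2B\big(v,G_1f_2(v)\big)\big]=3\,Q(\sin^2(x)\,v^3).
\]
\end{lemma}

\begin{proof}
The spaces for general $N$ are subspaces of those for $N=1$, so we take $N=1$. By continuity we may assume that $v=\sum v_jE_j$ is a finite sum. Let $\mathcal T$ be the ring of polynomials in $\cos t$ and $\cos x$. By \eqref{Pm}, it is the span of the functions $\cos(lt)e_j$. For small $\delta$, put
\[
F(y)=y+\delta h(y),\qquad h(y)=-\frac32\sum_j\frac{v_j\sin(\omega_jy)}{\sqrt{\omega_j^2-1}},
\]
and
\[
\Theta=\frac{F(t+x)-F(t-x)}2,\qquad
w=\frac13\log\frac{F'(t+x)\,F'(t-x)\,\sin^2x}{\sin^2\Theta}.
\]
The operator $\partial_t^2-\partial_x^2$ annihilates $\Theta$ and $\log F'(t\pm x)$, and $\Theta_x^2-\Theta_t^2=F'(t+x)F'(t-x)$. Hence $w$ solves the Liouville equation
\begin{equation}\label{Liouville}
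\partial_t^2w-\partial_x^2w=-\frac23\,\frac{e^{3w}-1}{\sin^2x}=-\frac{2w+3w^2+3w^3+O(w^4)}{\sin^2x}.
\end{equation}

We expand $w$ in powers of $\delta$. The product $F'(t+x)F'(t-x)$ is a trigonometric polynomial, even in $t$ and in $x$, so it belongs to $\mathcal T$. Also $\Theta=x+\delta p\sin x$ with $p\in\mathcal T$ independent of $\delta$, so that
\[
\frac{\sin\Theta}{\sin x}=\cos(\delta p\sin x)+\cos x\,\frac{\sin(\delta p\sin x)}{\sin x}
\]
is a power series in $\delta$ with coefficients in $\mathcal T$ and constant term $1$. Thus the Taylor coefficients of $w$ lie in $\mathcal T$. At $x=0$ and $x=\pi$ we have $\Theta=x$ and $\Theta_x=F'(t+x)=F'(t-x)$, whence $w=0$. The coefficients are therefore divisible by $1-\cos^2x$:
\[
w=\sin^2x\,(\delta u_1+\delta^2u_2+\delta^3u_3+\cdots),\qquad u_k\in\mathcal T .
\]
The first of them is given by
\[
3\sin^2(x)\,u_1=h'(t+x)+h'(t-x)-\cot x\,\big(h(t+x)-h(t-x)\big),
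\]
and \eqref{Explicit} shows that $u_1=v$.

Since $(\partial_t^2-\partial_x^2+2/\sin^2x)(\sin^2(x)\,u)=\sin^2(x)\,\cL_1u$, the terms of order $\delta^2$ and $\delta^3$ in \eqref{Liouville} read
\[
\cL_1u_2=-3v^2,\qquad\cL_1u_3=-6vu_2-3\sin^2(x)\,v^3 .
\]
Now $Q\cL_1=0$, so the first equation gives $Q(v^2)=0$ and $u_2=G_1f_2(v)+Qu_2$. By polarization, $Q(v\tilde v)=0$ for any two finite sums of the $E_j$, and in particular for $\tilde v=Qu_2$. Applying $Q$ to the second equation, we obtain $Q[-6v\,G_1f_2(v)]=3\,Q(\sin^2(x)\,v^3)$.
\end{proof}

\section{The Fourier coefficients}\label{SecFourier}

Recall that $C_{\gamma m}=\langle\rho\,e_\gamma^2,e_m^2\rangle>0$. We need two facts.

\begin{lemma}[Vanishing Fourier coefficients]\label{LemVanish}
If $|\omega_i-\omega_j|=2\omega_\gamma$, then $\langle\rho\,e_\gamma^2e_j,e_i\rangle=0$.
\end{lemma}

\begin{proof}
By symmetry, let $i>j$. For CW, CH and YM respectively, $\rho\,e_\gamma^2$ is a polynomial in $z$ of degree $2\gamma$, $2\gamma+\mu_1+\mu_2$ and $2\gamma+2$, while $i-j$ equals $2\gamma+2$, $2\gamma+1+\mu_1+\mu_2$ and $2\gamma+4$. In each case $\rho\,e_\gamma^2e_j\in\cP_{i-1}$, which is orthogonal to $e_i$.
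\end{proof}

\begin{prop}[Comparison of the diagonal coefficients]\label{PropIneq}
In each model,
\[
\frac{C_{\gamma m}}{\omega_m}<\frac{C_{\gamma\gamma}}{\omega_\gamma}\qquad\text{for all }m>\gamma .
\]
\end{prop}

We prove this for one model at a time.

\subsection{The CW model}
Let $m\ge\gamma$ and $M=\omega_m$. The function $e_\gamma^2$ is a cosine polynomial of degree $2\gamma<2M$. By \eqref{Explicit},
\[
C_{\gamma m}=\frac1\pi\int_0^\pi e_\gamma^2\,(1-\cos2Mx)\,dx=\frac1\pi\int_0^\pi e_\gamma^2\,dx .
\]
This does not depend on $m$, which proves Proposition \ref{PropIneq} for CW.

\subsection{The CH model}
Let $\widetilde\bL=\bL+3U$ be the CH operator with momenta $(2\mu_1,2\mu_2)$. It has an orthonormal eigenbasis $\tilde e_\ell$ in the same space $L^2(d\sigma)$, with frequencies $\tilde\omega_\ell=2\ell+1+2\mu_1+2\mu_2$. Its prefactor is $g^2$, so \eqref{Pm} shows that $e_m^2$ is a combination of $\tilde e_0,\dots,\tilde e_{2m}$.

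\begin{lemma}[Recurrence for the squares of the eigenfunctions]\label{LemRec}
Let $m\ge0$ and $\nu=\omega_m+1=\omega_{m+1}-1$. Then
\[
\big((2\nu+1)^2-\widetilde\bL\big)\frac{e_{m+1}^2}{\omega_{m+1}}=\big((2\nu-1)^2-\widetilde\bL\big)\frac{e_m^2}{\omega_m}.
\]
\end{lemma}

\begin{proof}
We first factorize $\bL$. Let $D=\sin2x\,\partial_x$, so that $\bL=-(1-z^2)^{-1}D^2+U+1$. Put
\[
a=\nu z+\frac{\mu_1^2-\mu_2^2}\nu,\qquad
b=\frac1\nu\sqrt{\big(\nu^2-(\mu_1+\mu_2)^2\big)\big(\nu^2-(\mu_1-\mu_2)^2\big)}>0 .
\]
From $(1-z^2)U=2\mu_1^2(1+z)+2\mu_2^2(1-z)$ and $Dz=-2(1-z^2)$, we get
\begin{equation}\label{ab}
b^2-a^2=(1-z^2)(\nu^2-U),\qquad Da=-2\nu(1-z^2),
\end{equation}
and hence
\begin{equation}\label{Factor}
(D\mp a)(D\pm a)+b^2=(1-z^2)\big((\nu\mp1)^2-\bL\big).
\end{equation}

Let $\varphi=e_m/\sqrt{\omega_m}$ and $\psi=b^{-1}(D+a)\varphi$. Since $Dg=\big((\mu_1+\mu_2)z+\mu_1-\mu_2\big)g$, we have
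\begin{equation}\label{Lead}
D\varphi-(\nu-2)z\varphi\in\cP_m,
\end{equation}
so $\psi\in\cP_{m+1}$. The upper signs in \eqref{Factor} give $(D-a)\psi=-b\varphi$, and then the lower signs give $\bL\psi=(\nu+1)^2\psi$. Thus $\psi$ is a multiple of $e_{m+1}$, and
\begin{equation}\label{Ladder}
D\varphi=b\psi-a\varphi,\qquad D\psi=a\psi-b\varphi .
\end{equation}
To find the multiple, note that the adjoint of $D$ in $L^2(d\sigma)$ is $-D-4z$. Using \eqref{Lead} and $\psi\perp\cP_m$, we obtain
\begin{align*}
b\|\psi\|^2&=\langle(D+a)\varphi,\psi\rangle=(2\nu-2)\langle z\varphi,\psi\rangle,\\
b\|\varphi\|^2&=\langle\varphi,(a-D)\psi\rangle=\langle(a+D+4z)\varphi,\psi\rangle=(2\nu+2)\langle z\varphi,\psi\rangle .
\end{align*}
So $(\nu+1)\|\psi\|^2=(\nu-1)\|\varphi\|^2=1$, that is, $\psi^2=e_{m+1}^2/\omega_{m+1}$.

If $\bL\chi=(\nu\mp1)^2\chi$, the product rule gives $\widetilde\bL(\chi^2)=-2\chi'^2+\big(2U-1+2(\nu\mp1)^2\big)\chi^2$. By \eqref{ab}, this means
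\[
\big((2\nu\mp1)^2-\widetilde\bL\big)\chi^2=2\chi'^2+2(\nu^2-U)\chi^2=\frac2{1-z^2}\Big[(D\chi)^2+(b^2-a^2)\chi^2\Big].
\]
By \eqref{Ladder}, the bracket equals $b^2(\varphi^2+\psi^2)-2ab\,\varphi\psi$ both for $\chi=\varphi$ and for $\chi=\psi$.
\end{proof}

Let $\beta_\ell(m)=\langle e_m^2,\tilde e_\ell\rangle/\omega_m$. For $\ell\le2\gamma$ and $m\ge\gamma$, we have $\tilde\omega_\ell\le2\omega_\gamma-1<2\nu-1$. Lemma \ref{LemRec} then gives
\[
\beta_\ell(m+1)=\frac{(2\nu-1)^2-\tilde\omega_\ell^2}{(2\nu+1)^2-\tilde\omega_\ell^2}\;\beta_\ell(m),
\]
with a factor in $(0,1)$. As $\beta_\ell(\gamma)=0$ for $\ell>2\gamma$, Parseval's identity yields, for $m>\gamma$,
\[
\frac{C_{\gamma m}}{\omega_\gamma\omega_m}=\sum_{\ell=0}^{2\gamma}\beta_\ell(\gamma)\beta_\ell(m)<\sum_{\ell=0}^{2\gamma}\beta_\ell(\gamma)^2=\frac{C_{\gamma\gamma}}{\omega_\gamma^2}.
\]
This proves Proposition \ref{PropIneq} for CH.

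\subsection{The YM model}
Let $m\ge\gamma$ and $M=\omega_m$. By \eqref{Explicit},
\[
2(M^2-1)\sin^6(x)\,e_m^2=1+(M^2-1)\sin^2x+\Big[(M^2\sin^2x-\cos^2x)\cos2Mx-M\sin2x\sin2Mx\Big].
\]
The bracket is a combination of $\cos kx$ with $k\ge2M-2$, whereas $e_\gamma^2$ is a cosine polynomial of degree $2\gamma\le2M-4$. Therefore
\[
C_{\gamma m}=\frac2\pi\int_0^\pi e_\gamma^2\,e_m^2\sin^6x\,dx=\frac1\pi\int_0^\pi e_\gamma^2\Big(\sin^2x+\frac1{M^2-1}\Big)dx .
\]
This decreases with $m$, which completes the proof of Proposition \ref{PropIneq}. \qed

\section{The 1-modes and their non-degeneracy}\label{SecNondeg}

From now on $N=\omega_\gamma$, so $K^3$ is spanned by the $E_j$ for which $\omega_j$ is a multiple of $\omega_\gamma$.

\begin{lemma}[Diagonal form]\label{LemDiag}
For $E_j\in K^3$,
\[
Q(\rho\,E_\gamma^2E_j)=\begin{dcases}\tfrac34\,C_{\gamma\gamma}E_\gamma,&j=\gamma,\\ \tfrac12\,C_{\gamma j}E_j,&j\ne\gamma.\end{dcases}
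\]
\end{lemma}

\begin{proof}
The coefficient of $E_i$ in $Q(\rho\,E_\gamma^2E_j)$ is $\langle\rho\,e_\gamma^2e_j,e_i\rangle$ multiplied by
\[
\frac1\pi\int_0^{2\pi}\cos^2(Nt)\cos(\omega_jt)\cos(\omega_it)\,dt
=\frac12\mathbf 1_{\{i=j\}}+\frac14\mathbf 1_{\{|\omega_i-\omega_j|=2N\}}+\frac14\mathbf 1_{\{\omega_i+\omega_j=2N\}} .
\]
The second term does not contribute, by Lemma \ref{LemVanish}. Since $\omega_i$ and $\omega_j$ are positive multiples of $N$, the third term is present only for $i=j=\gamma$.
\end{proof}

\begin{prop}[Non-degeneracy of the 1-modes]\label{PropNondeg}
In each model, let
\[
v_0=\kappa_\gamma E_\gamma,\qquad\kappa_\gamma=\Big(\frac{8\,\omega_\gamma^2}{3c\,C_{\gamma\gamma}}\Big)^{1/2}.
\]
Then $\cM_\pm(v_0)=0$, and $d\cM_\pm(v_0)$ is injective on $K^3$.
\end{prop}

\begin{proof}
By Proposition \ref{PropRes} and Lemma \ref{LemDiag},
\[
\pm\cM_\pm(v_0)=\big(2\omega_\gamma^2-\tfrac34c\,\kappa_\gamma^2C_{\gamma\gamma}\big)v_0=0,
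\]
and the operator $\pm d\cM_\pm(v_0)=2\bL-3c\,\kappa_\gamma^2\,Q(\rho\,E_\gamma^2\,\cdot\,)$ is diagonal in the basis $E_j$. Its eigenvalue on $E_\gamma$ is $-4\omega_\gamma^2\ne0$. Every other $E_j\in K^3$ has $\omega_j\ge2\omega_\gamma$, and by Proposition \ref{PropIneq} its eigenvalue is
\[
2\omega_j^2-4\omega_\gamma^2\,\frac{C_{\gamma j}}{C_{\gamma\gamma}}>2\omega_j^2-4\omega_\gamma\omega_j\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{LemAlgebra} and Propositions \ref{PropRes} and \ref{PropNondeg}, Theorem \ref{Thm2} applies with $N=\omega_\gamma$ and $v_0=\kappa_\gamma E_\gamma$. It gives the set $\mathcal E_\alpha$ and solutions $u_\epsilon(t)=q_\epsilon(\Omega_\epsilon t)$, which are even in time. Property (2) holds because $q_\epsilon\in X^1$. Property (3) follows from $\|q_\epsilon-\epsilon v_0\|_1\lesssim\epsilon^2$ and the embedding $X^1\subset C(\R;H^s)$. Finally, $q_\epsilon$ is $2\pi/\omega_\gamma$-periodic, and for small $\epsilon_0$ its coefficient on $\cos(\omega_\gamma t)e_\gamma$ is $\epsilon\kappa_\gamma+O(\epsilon^2)\neq0$. So its minimal period is $2\pi/\omega_\gamma$, which gives (1).
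\end{proof}

\end{document}
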